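\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\textnormal{G}}
\newcommand{\USp}{\textnormal{USp}}
\newcommand{\SO}{\textnormal{SO}}
\newcommand{\Om}{\textnormal{O}^-}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pr}[1]{\left( #1\right)}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Moments of Derivatives of Random Matrix Polynomials without Shifted Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altu\u{g}, Bettin, Petrow, Rishikesh and Whitehead expressed the leading terms of moments of derivatives of characteristic polynomials over $\USp(2N)$, $\SO(2N)$ and $\Om(2N)$ through determinants of hypergeometric functions. We deduce their formulae directly from the Weyl integration formula, by evaluating one determinant in two bases. The point is that $x^ke^{-2t/x}$ is a monic polynomial in $x$ modulo $t^{k+1}$. We also obtain their recurrence for the determinants from a single commutator, and we correct the error terms and one constant in the original statements.
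\end{abstract}

\maketitle

\section{Introduction}

Characteristic polynomials of random matrices are the standard model for values of $L$-functions in families \cite{KS,KeatingSnaith}. For a family of symplectic or orthogonal type, the moments of the $m$th derivative at the central point correspond to
\[
M_k(\G(2N),m):=\int_{\G(2N)}\pr{\Lambda_A^{(m)}(1)}^k\,dA,\qquad \Lambda_A(s):=\det(I-sA).
\]
Here $\G$ is one of $\USp$, $\SO$ and $\Om$, the measure $dA$ is the Haar probability measure, and $k$ is a positive integer. Implied constants may depend on $k$.

In the unitary case, Conrey, Rubinstein and Snaith \cite{CRS} showed that the moments of the first derivative are governed by a determinant of Bessel functions. Altu\u{g}, Bettin, Petrow, Rishikesh and Whitehead \cite{ABPRW} found the counterpart for the other three symmetry types. It is built from the hypergeometric functions
\begin{equation}\label{gdef}
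g_m(u):=\frac1{2\pi i}\oint_{|w|=1}\frac{e^{w+u/w^2}}{w^{m+1}}\,dw=\sum_{r\geq0}\frac{u^r}{r!\,(m+2r)!}\qquad(m\in\Z),
\end{equation}
where $1/n!=0$ for $n<0$. For $\ell\in\Z$ put $\T_{0,\ell}:=1$ and
\[
\T_{k,\ell}(u):=\det_{k\times k}\pr{g_{2i-j+\ell}(u)},
\]
with rows indexed by $1\leq i\leq k$ and columns by $1\leq j\leq k$. The purpose of this paper is to give short proofs of the four theorems of \cite{ABPRW}. The first three describe the moments as $N\to\infty$.

\begin{theo}\label{MTSY}
In the symplectic case,
\[
M_k(\USp(2N),2)=b_k(\USp(2N),2)\cdot(2N)^{\frac{k^2+5k}{2}}+O\big(N^{\frac{k^2+5k}{2}-1}\big),
\]
with
\[
b_k(\USp(2N),2)=2^{-\frac{k^2+5k}{2}}\frac{d^k}{du^k}\pr{e^u\T_{k,0}(2u)}\Big|_{u=0}.
\]
\end{theo}

\begin{theo}\label{MTSO}
In the special orthogonal case,
\[
M_k(\SO(2N),2)=b_k(\SO(2N),2)\cdot(2N)^{\frac{k^2+3k}{2}}+O\big(N^{\frac{k^2+3k}{2}-1}\big),
\]
with
\[
b_k(\SO(2N),2)=2^{-\frac{k^2+k}{2}}\frac{d^k}{du^k}\pr{e^u\T_{k,-1}(2u)}\Big|_{u=0}.
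\]
\end{theo}

\begin{theo}\label{MTOO}
For orthogonal matrices of determinant $-1$,
\[
M_k(\Om(2N),3)=b_k(\Om(2N),3)\cdot(2N)^{\frac{k^2+5k}{2}}+O\big(N^{\frac{k^2+5k}{2}-1}\big),
\]
with
\[
b_k(\Om(2N),3)=(-3)^k\,2^{-\frac{k^2+3k}{2}}\frac{d^k}{du^k}\pr{e^u\T_{k,0}(2u)}\Big|_{u=0}.
\]
\end{theo}

These statements differ in two ways from those printed in the arXiv version of \cite{ABPRW}. There the error terms are smaller than the main terms by a factor $N^k$, although the proofs save only a factor $N$. Also, Theorem~\ref{MTOO} appears there with $3$ in place of $(-3)^k$. Both changes are necessary: the exact values in Section~\ref{numbers} show that the printed versions are false. The relative error $O(N^{-1})$ and the factor $3^k$ already appear in the work of Andrade and Best \cite{AB}.

The fourth theorem is a recurrence of Toda type, from which the constants can be computed quickly.

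\begin{theo}\label{recurrence}
For all $k\geq1$ and $\ell\in\Z$,
\[
\T_{k+1,\ell}\,\T_{k-1,\ell}=2\pr{u\,\T_{k,\ell}\T_{k,\ell}''+\T_{k,\ell}\T_{k,\ell}'-u\,(\T_{k,\ell}')^2}.
\]
\end{theo}

The original proofs of Theorems~\ref{MTSY}--\ref{MTOO} start from the $k$-fold contour integrals of \cite{CFKRS} for the shifted moments $\int\Lambda_A(z_1)\cdots\Lambda_A(z_k)\,dA$. These are approximated, differentiated in every shift, and then factored by means of Vandermonde determinants of differential operators. The extension to higher derivatives in \cite{AB} follows the same plan. A second approach is due to Assiotis, Gunes, Keating and Wei \cite{AGKW} and is continued in \cite{ABKSW}. It reaches non-integer moments and the Painlev\'e III$'$ equation, and rests on limit theorems relating the Jacobi ensemble to the Bessel point process.

Like \cite[Proposition 3.1]{AGKW}, we begin by writing $\Lambda_A''(1)/\Lambda_A(1)$ as a sum over the eigenvalues. The generating function of this sum inserts a factor $x^ke^{-2t/x}$ into the weight of the ensemble. Only $k$ derivatives at $t=0$ are needed, so we may set $t^{k+1}=0$, and the factor becomes a \emph{polynomial} in $x$. A change of basis then gives an exact $k\times k$ determinant (Lemma~\ref{exact}), which after column operations and scaling converges entry by entry to $\T_{k,\ell}(2u)$. There are no shifts to introduce or to merge, and the only estimate is the replacement of a polynomial in $N$ by its leading term.

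The proof of Lemma~\ref{exact} is an adaptation of the classical argument behind the formulae of Heine and Christoffel \cite[\S\S2.2, 2.5]{Szego}, which Br\'ezin and Hikami \cite{BH} used for shifted moments. The identity in the lemma can also be reached by a longer route: one differentiates the formula of \cite{BH} by the general rule of Akemann, Angermann, Kieburg and Padellaro \cite[Corollary 2.3]{AAKP}. Their Borel-type transform specializes to the functionals $\lambda_i$ below. What we add is the direct proof, and the passage from this identity to Theorems~\ref{MTSY}--\ref{MTOO}. For exact determinantal formulae in the unitary case, see \cite{ACRS,Snape}.

The proof of Theorem~\ref{recurrence} in \cite{ABPRW} is already short, and our gain there is smaller. We dispense with its second variable and with the Lewis Carroll identity, by using the differential operator attached to a Wronskian. This device is familiar from Darboux--Crum transformations \cite{Crum}.

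\section{Some lemmas}

Our only input from random matrix theory is the Weyl integration formula \cite[\S5.0]{KS}, in the following form. A matrix in $\USp(2N)$ or $\SO(2N)$ has eigenvalues $e^{\pm i\theta_1},\dots,e^{\pm i\theta_N}$ with $\theta_n\in[0,\pi]$. The unordered points $x_n:=2\cos\theta_n-2$ have joint law proportional to
\begin{equation}\label{weyl}
\Delta^2\,d\mu(x_1)\cdots d\mu(x_N),\qquad\Delta:=\det_{N\times N}\big(x_i^{j-1}\big),
\end{equation}
where $\mu$ is the image under $x=2\cos\theta-2$ of $\sin^2\theta\,d\theta$ for $\USp$, and of $d\theta$ for $\SO$. A matrix in $\Om(2N)$ has eigenvalues $1$ and $-1$, and its other eigenvalues are distributed like those of a matrix in $\USp(2N-2)$.

In the rest of this section $(\G,\ell)$ is either $(\USp,0)$ or $(\SO,-1)$. Almost surely no $x_n$ vanishes, and we put $S_A:=-2\sum_n1/x_n$. Near $s=1$,
\[
\Lambda_A(s)=\prod_{n=1}^N\pr{(s-1)^2-x_ns}=\Lambda_A(1)\,s^N\pr{1+\tfrac12S_A(s-1)^2+\cdots}.
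\]
Hence
\begin{equation}\label{derivs}
\Lambda_A(1)=\prod_{n=1}^N(-x_n),\qquad\Lambda_A'(1)=N\Lambda_A(1),\qquad\Lambda_A''(1)=(N^2-N+S_A)\Lambda_A(1).
\end{equation}
Let $p_n(x)=\sum_{m\geq0}c_m(n)x^m$ be the monic orthogonal polynomial of degree $n$ for $\mu$.

\begin{lemma}\label{exact}
Let $N\geq1$. In the ring $R=\R[t]/(t^{k+1})$, with integrals taken coefficientwise,
\begin{equation}\label{exacteq}
\int_{\G(2N)}\Lambda_A(1)^ke^{tS_A}\,dA=\det_{k\times k}\pr{\sum_{r=0}^k\frac{(2t)^r}{r!}\,c_{i-1+r}(N+j-1)}.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in R[x]$ and $1\leq i\leq k$, let $\lambda_i(f)$ be the coefficient of $x^{i-1}$ in the Laurent polynomial $e^{2t/x}f(x)$. The right side of \eqref{exacteq} is then $\det(\lambda_i(p_{N+j-1}))$. Given monic polynomials $f_0,\dots,f_{N+k-1}\in R[x]$ with $\deg f_j=j$, consider
\[
D:=\det\begin{pmatrix}
f_0(x_1)&\cdots&f_{N+k-1}(x_1)\\
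\vdots&&\vdots\\
f_0(x_N)&\cdots&f_{N+k-1}(x_N)\\
\lambda_1(f_0)&\cdots&\lambda_1(f_{N+k-1})\\
\vdots&&\vdots\\
\lambda_k(f_0)&\cdots&\lambda_k(f_{N+k-1})
\end{pmatrix}.
\]
Two such bases differ by a unitriangular matrix, so $D$ does not depend on the choice.

Since $t^{k+1}=0$, the expression $q(x):=x^ke^{-2t/x}$ is a monic polynomial of degree $k$. Choose first the basis
\[
1,\ x,\ \dots,\ x^{k-1},\ q,\ xq,\ \dots,\ x^{N-1}q.
\]
The lower right $k\times N$ block vanishes, because $e^{2t/x}x^mq(x)=x^{m+k}$. The lower left block $(\lambda_i(x^{j-1}))$ is unitriangular, because $e^{2t/x}x^{j-1}$ is $x^{j-1}$ plus lower powers of $x$. The upper right block is $(x_i^{j-1}q(x_i))$. Therefore
\begin{equation}\label{first}
D=(-1)^{Nk}\,\Delta\prod_{n=1}^Nq(x_n)=\Delta\cdot\Lambda_A(1)^ke^{tS_A}.
\end{equation}

Now choose $f_j=p_j$, and integrate $D$ against $\Delta=\det(p_{j-1}(x_i))$. As $D$ is antisymmetric in $x_1,\dots,x_N$, each of the $N!$ terms of $\Delta$ contributes the same amount as $p_0(x_1)\cdots p_{N-1}(x_N)$. Integrating the $n$th row of $D$ against $p_{n-1}(x_n)$ turns it into $h_{n-1}:=\int p_{n-1}^2\,d\mu$ times the $n$th unit vector. Thus
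\[
\int\Delta D\,d\mu^{\otimes N}=N!\,h_0\cdots h_{N-1}\det_{k\times k}\pr{\lambda_i(p_{N+j-1})},
\]
and in the same way $\int\Delta^2\,d\mu^{\otimes N}=N!\,h_0\cdots h_{N-1}$. By \eqref{weyl} and \eqref{first}, the quotient of these two integrals is the left side of \eqref{exacteq}.
\end{proof}

The $p_n$ are Chebyshev polynomials, and we need one classical fact about their coefficients.

\begin{lemma}\label{cheb}
Fix $m\geq0$. For $n\geq1$, the coefficient $c_m(n)$ is a polynomial in $n$ with leading term $2^{-\ell}n^{2m+1+\ell}/(2m+1+\ell)!$.
\end{lemma}

\begin{proof}
Put $x=2\cos\theta-2$ and $U_n=\sin((n+1)\theta)/\sin\theta$. By the orthogonality of sines and of cosines on $[0,\pi]$, for $n\geq1$ we have $p_n=U_n$ for $\USp$ and $p_n=2\cos n\theta=U_n-U_{n-2}$ for $\SO$. From
\[
\sum_{n\geq0}U_nz^n=\frac1{(1-z)^2-xz}=\sum_{m\geq0}\frac{x^mz^m}{(1-z)^{2m+2}}
\]
we read off, in the two cases respectively,
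\begin{equation}\label{coeffs}
c_m(n)=\binom{n+m+1}{2m+1}\qquad\text{and}\qquad c_m(n)=\binom{n+m+1}{2m+1}-\binom{n+m-1}{2m+1}.
\end{equation}
These have the stated leading terms.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorems~\ref{MTSY} and~\ref{MTSO}]
Write $\delta c(N)=c(N+1)-c(N)$. Unitriangular column operations in \eqref{exacteq} replace each $c_{i-1+r}(N+j-1)$ by $\delta^{j-1}c_{i-1+r}(N)$. On the leading term of a polynomial, $\delta$ acts as differentiation. So, with $d=2i-j+\ell$, Lemma~\ref{cheb} gives
\[
\delta^{j-1}c_{i-1+r}(N)=2^{-\ell}N^{d+2r}\pr{\frac1{(d+2r)!}+O(N^{-1})}.
\]
This includes the case $d+2r<0$, in which the left side is zero.

Put $t=u/N^2$, and read identities and error terms coefficientwise modulo $u^{k+1}$. By \eqref{gdef}, the $(i,j)$ entry of the determinant is $2^{-\ell}N^d\pr{g_d(2u)+O(N^{-1})}$. Taking $2^{-\ell}N^{2i+\ell}$ out of row $i$ and $N^{-j}$ out of column $j$, we obtain
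\begin{equation}\label{limit}
\int_{\G(2N)}\Lambda_A(1)^ke^{uS_A/N^2}\,dA=2^{-k\ell}N^{\frac{k^2+k}2+k\ell}\pr{\T_{k,\ell}(2u)+O(N^{-1})}.
\end{equation}
Multiply both sides by $N^{2k}e^{(1-1/N)u}$ and take the $k$th derivative at $u=0$. By \eqref{derivs}, the result is
\[
M_k(\G(2N),2)=2^{-k\ell}N^{\frac{k^2+5k}2+k\ell}\pr{\frac{d^k}{du^k}\pr{e^u\T_{k,\ell}(2u)}\Big|_{u=0}+O(N^{-1})}.
\]
This is Theorem~\ref{MTSY} when $\ell=0$ and Theorem~\ref{MTSO} when $\ell=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MTOO}]
The characteristic polynomial on $\Om(2N+2)$ is distributed like $(1-s^2)\Lambda_A(s)$ with $A\in\USp(2N)$. By \eqref{derivs}, the third derivative of this product at $s=1$ is
\begin{equation}\label{third}
-6\pr{\Lambda_A''(1)+\Lambda_A'(1)}=-6\,(N^2+S_A)\Lambda_A(1).
\end{equation}
So we multiply \eqref{limit} by $(-6N^2)^ke^u$ instead, and find
\[
M_k(\Om(2N+2),3)=(-6)^kN^{\frac{k^2+5k}2}\pr{\frac{d^k}{du^k}\pr{e^u\T_{k,0}(2u)}\Big|_{u=0}+O(N^{-1})}.
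\]
Replacing $N$ by $N-1$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recurrence}]
Write $\partial=d/du$, $T_n=\T_{n,\ell}$ and $y_j=g_{\ell+2-j}$. The series \eqref{gdef} shows that $g_m'=g_{m+2}$ and $2ug_m'=g_{m-1}-mg_m$. Hence $T_n$ is the Wronskian $W(y_1,\dots,y_n)$, and
\begin{equation}\label{euler}
2u\,y_j'=y_{j+1}-(\ell+2-j)\,y_j.
\end{equation}
The entire functions $y_j$ are linearly independent, since their $r$th Taylor coefficients have different orders of magnitude as $r\to\infty$. So no Wronskian $T_n$ vanishes identically. Define differential operators with meromorphic coefficients by $L_nf:=W(y_1,\dots,y_n,f)/T_n$. Then $L_n$ is monic of order $n$, annihilates $y_1,\dots,y_n$, and sends $y_{n+1}$ to $T_{n+1}/T_n$. Expansion along the last column gives $L_k=\partial^k-v\,\partial^{k-1}+\cdots$, where $v=T_k'/T_k$.

Consider the operator
\[
K:=L_k\circ u\partial-(u\partial+k)\circ L_k.
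\]
A term $a\,\partial^n$ of $L_k$ contributes $((n-k)a-ua')\,\partial^n$ to $K$, so $K=(uv)'\,\partial^{k-1}+\cdots$. By \eqref{euler}, $Ky_j=\frac12L_ky_{j+1}$ for $j\leq k$. Thus $K-(uv)'L_{k-1}$ has order less than $k-1$ and annihilates $y_1,\dots,y_{k-1}$. Their Wronskian is nonzero, so this operator is zero. Applying it to $y_k$ gives
\[
\frac{T_{k+1}}{2T_k}=\pr{\frac{uT_k'}{T_k}}'\frac{T_k}{T_{k-1}},
\]
which is the recurrence after denominators are cleared.
\end{proof}

\section{Numerical values}\label{numbers}

Lemmas~\ref{exact} and~\ref{cheb} give each moment exactly, as a polynomial in $N$. We record the first two cases, which justify the corrections made in the introduction. Put $w_{ab}=c_a(N)c_b(N+1)-c_a(N+1)c_b(N)$. For $\G=\USp$ or $\SO$ and any constant $z$, Lemma~\ref{exact} yields
\begin{align*}
\int_{\G(2N)}(z+S_A)\Lambda_A(1)\,dA&=z\,c_0(N)+2c_1(N),\\
\int_{\G(2N)}(z+S_A)^2\Lambda_A(1)^2\,dA&=z^2w_{01}+4z\,w_{02}+4(w_{03}+w_{12}).
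\end{align*}
With \eqref{derivs}, \eqref{coeffs} and \eqref{third}, this gives
\begin{align*}
M_1(\USp(2N),2)&=\tfrac13N(N+1)(4N-1),\\
M_1(\SO(2N),2)&=2N(2N-1),\\
M_1(\Om(2N),3)&=-4N(N-1)(2N-1),
\end{align*}
and
\begin{align*}
M_2(\USp(2N),2)&=\tfrac1{630}N(N+1)(N+2)(2N+3)(152N^3-96N^2+25N+3)\\
&=\tfrac{19}{5040}(2N)^7+\tfrac{28}{15}N^6+O(N^5),\\[4pt]
M_2(\SO(2N),2)&=\tfrac2{15}N(2N+1)(28N^3-24N^2+7N-1)\\
&=\tfrac7{30}(2N)^5-\tfrac83N^4+O(N^3),\\[4pt]
M_2(\Om(2N),3)&=\tfrac2{35}(N-1)N(N+1)(2N+1)(152N^3-300N^2+190N-39)\\
&=\tfrac{19}{140}(2N)^7-\tfrac{128}5N^6+O(N^5).
\end{align*}

The constants $b_1=\frac16$, $b_2=\frac{19}{5040}$ for $\USp$ and $b_1=1$, $b_2=\frac7{30}$ for $\SO$ agree with the tables in \cite{ABPRW}. For $\Om$ we find $b_1=-1$ and $b_2=\frac{19}{140}$. These are $(-6)^k$ times the symplectic constants, whereas \cite{ABPRW} has the ratio $3\cdot2^k$.

In all six polynomials the second coefficient is nonzero, so the error terms in Theorems~\ref{MTSY}--\ref{MTOO} cannot be improved in general. In particular, the errors $O(N^5)$, $O(N^3)$ and $O(N^5)$ asserted in \cite{ABPRW} for $k=2$ do not hold.

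\end{document}
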